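\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{proc}[thm]{Procedure}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\NSym}{NSym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pos}{pos}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathfrak{S}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\CP}{\mathsf{C}_{=}\mathsf{P}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\SPP}{\mathsf{SPP}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

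\title[Complexity of the inverse Kostka matrix]{Tunnel hook coverings and the complexity of the inverse Kostka matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every difference of two $\SP$ functions can be realized exactly, in polynomial time, by entries of the inverse Kostka matrix indexed by partitions in unary. This settles Pak's conjecture that the absolute values of these entries have no combinatorial interpretation, assuming that the polynomial hierarchy does not collapse. The proof uses the correspondence between tunnel hook coverings and permutations, together with a prefix of hooks whose positions are forced. We obtain the same exact realization for characters of the symmetric group and for the noncommutative inverse Kostka matrix. We also show that vanishing remains $\CP$-complete for square shapes, and apply this to monomials of the discriminant.
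\end{abstract}

\maketitle

\section{Introduction}

Many of the integers studied in algebraic combinatorics are entries of transition matrices between bases of the ring $\Sym$ of symmetric functions. Expanding a Schur function $s_\lambda$ into monomial symmetric functions produces the \emph{Kostka numbers}, and expanding it into power sums produces the \emph{characters} $\chi^\lambda(\mu)$ of the symmetric group. The expansion into complete homogeneous symmetric functions,
$$s_\lambda=\sum_\mu K^{-1}(\lambda,\mu)\,h_\mu,$$
defines the \emph{inverse Kostka numbers}.

E\u{g}ecio\u{g}lu and Remmel~\cite{ER} wrote $K^{-1}(\lambda,\mu)$ as a signed count of special rim hook tabloids. Other signed formulas appear in~\cite{Duan,PR}. Allen and Mason~\cite{AM} gave a formula in terms of \emph{tunnel hook coverings}, which lifts to the algebra $\NSym$ of noncommutative symmetric functions (see also~\cite{LN}). In all of these formulas, terms of opposite sign can contribute to the same coefficient.

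Pak~\cite{Pak} conjectured that the cancellation cannot be removed. In his formulation, a nonnegative quantity has a combinatorial interpretation when it belongs to the counting class $\SP$, and the conjecture is that neither $|K^{-1}|$ nor $(K^{-1})^2$ does. Signed counts form the class $\GapP=\SP-\SP$. We prove that inverse Kostka numbers can express every signed count.

\begin{thm}\label{T:main}
For every $f\in\GapP$ there is a polynomial time algorithm which, given $w$, writes down in unary two partitions $\lambda,\mu$ of the same size such that
$$K^{-1}(\lambda,\mu)=f(w).$$
\end{thm}

In other words, $K^{-1}$ is $\GapP$-complete under many-one reductions. The construction applies equally well to characters.

\begin{thm}\label{T:char}
Theorem~\ref{T:main} holds with $\chi^\lambda(\mu)$ in place of $K^{-1}(\lambda,\mu)$, and $\mu$ may then be taken to have distinct parts.
\end{thm}

The complexity classes in the next statement are recalled in Section~\ref{S:classes}.

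\begin{cor}\label{C:main}
Let $F(\lambda,\mu)$ be either $K^{-1}(\lambda,\mu)$ or $\chi^\lambda(\mu)$, with unary input.
\begin{enumerate}
\item Deciding whether $F=0$ is $\CP$-complete, deciding whether $F>0$ is $\PP$-complete, and deciding whether $F$ is odd is $\oplus\mathsf{P}$-complete.
\item If $|F|$ or $F^2$ is in $\SP$, then the polynomial hierarchy collapses to its second level.
\item $|F|\in\SP$ if and only if $\UP=\PP$, and $|F|\in\GapP$ if and only if $\SPP=\PP$.
\end{enumerate}
\end{cor}

Part (2) is Pak's conjecture under the standard hypothesis. Part (3) shows that some hypothesis is unavoidable, and identifies the exact one needed for $|K^{-1}|$. The hardness of vanishing and positivity persists for very simple shapes.

\begin{thm}\label{T:square}
For every $f\in\GapP$ there is a polynomial time algorithm which, given $w$, writes down in unary positive integers $k,N$ and a partition $\mu\vdash N^2$ such that
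$$K^{-1}\big((N^N),\mu\big)=2\cdot6^k f(w).$$
\end{thm}

The closest earlier work is that of Ikenmeyer, Pak, and Panova~\cite{IPP}. Strengthening a $\SP$-hardness theorem of Hepler~\cite{Hep}, they proved the first two assertions of part (1), and part (2), for characters. We borrow from them the device of placing two counting problems in one instance with opposite signs. Their reduction multiplies $f(w)$ by a large factor. It gives $\GapP$-completeness under Turing reductions, and they ask for the many-one version. Theorem~\ref{T:char} supplies that version even in unary, and our proofs of the parity statement and of part (3) depend on the absence of a factor.

Ordinary Kostka numbers are $\SP$-hard, by Narayanan~\cite{Nar} in binary and by a recent preprint of Panova~\cite{Pan} in unary. These results do not transfer to the inverse, since the matrix has superpolynomial size. The matching problems below have unsigned decision versions which are known to be strongly $\mathsf{NP}$-hard~\cite{HWW,YHL}. Here we must also control the number of solutions and the sign of each one.

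We take two ideas from Allen and Mason. The first is to regard a covering as a permutation, with one hook attached to each row. (In $\Sym$ this amounts to expanding the Jacobi--Trudi determinant.) The second is to prepend rows whose hooks cut out a prescribed skew shape. They recognize such a prefix from the order of noncommuting factors. In $\Sym$ that order is lost, and we force the prefix by the sizes of its hooks instead.

Section~\ref{S:back} collects the background. In Section~\ref{S:triples} we introduce difference triples and show that they realize all of $\GapP$. Section~\ref{S:proof} proves Theorems~\ref{T:main} and~\ref{T:char} and Corollary~\ref{C:main}. Section~\ref{S:square} treats square shapes and the discriminant, and Section~\ref{S:nsym} extends Theorem~\ref{T:main} to $\NSym$.

\section{Background and conventions}\label{S:back}

We follow Macdonald~\cite{Mac} for symmetric functions, and write $[n]=\{1,\ldots,n\}$. Partitions and compositions are always encoded in unary.

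\subsection{Tunnel hook coverings}

The algebra $\NSym$ is free on generators $H_1,H_2,\ldots$. We put $H_0=1$ and $H_j=0$ for $j<0$. An \emph{immaculate function} $\I_\alpha\in\NSym$ is attached to every $\alpha\in\Z^n$, and the homomorphism $H_j\mapsto h_j$ sends $\I_\lambda$ to $s_\lambda$ when $\lambda$ is a partition~\cite{BBSSZ}.

A tunnel hook covering of shape $\alpha$ consists of $n$ hooks. The $r$th hook starts in row $r$, ends on a diagonal $\sigma_r\in[n]$, and has a sign and an integer \emph{value} $\Delta_r$. We need only the following facts about these objects.

\begin{thm}[{\cite{AM}}]\label{T:AM}
Let $\alpha\in\Z^n$. Sending a covering to $\sigma=(\sigma_1,\ldots,\sigma_n)$ is a bijection from the tunnel hook coverings of shape $\alpha$ to $S_n$. The values are $\Delta_r=\alpha_r-r+\sigma_r$, the product of the signs of the hooks is $\sgn(\sigma)$, and
$$\I_\alpha=\sum_{\sigma\in S_n}\sgn(\sigma)\,H_{\Delta_1}\cdots H_{\Delta_n}.$$
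\end{thm}

We identify a covering with its permutation. Thus $K^{-1}(\lambda,\mu)$ is the signed number of coverings of $\lambda$ whose nonzero values are the parts of $\mu$ in some order.

Define the \emph{position} of row $r$ to be $\pos(r)=r-\alpha_r$, so that
\begin{equation}\label{E:value}
\Delta_r=\sigma_r-\pos(r).
\end{equation}
We will specify shapes by their positions. All parts of $\alpha$ are positive when $\pos(r)<r$ for all $r$, and the parts weakly decrease when the positions strictly increase.

\begin{ex}
The shape $(3,3,3)$ has positions $(-2,-1,0)$. The coverings $(2,1,3)$ and $(1,3,2)$ have values $(4,2,3)$ and $(3,4,2)$, and no other covering has these values in any order. Hence $K^{-1}((3,3,3),(4,3,2))=-2$.
\end{ex}

\subsection{Counting classes}\label{S:classes}

We refer to~\cite{FFK} for this material. A language lies in $\CP$, $\PP$, or $\oplus\mathsf P$ if, for some $f\in\GapP$, it is the set of words on which $f$ is zero, positive, or odd, respectively. It lies in $\UP$ if its indicator function is in $\SP$, and in $\SPP$ if its indicator function is in $\GapP$. We have $\UP\subseteq\SPP\subseteq\PP$.

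If $\CP\subseteq\mathsf{coNP}$, then the polynomial hierarchy collapses to its second level~\cite{TO,IPP}. Both $K^{-1}(\lambda,\mu)$ and $\chi^\lambda(\mu)$ lie in $\GapP$, by Theorem~\ref{T:AM} and the Murnaghan--Nakayama rule.

\subsection{Exact covers}

Let $\mathcal S$ be a family of nonempty subsets of a finite set $U$. An \emph{exact cover} is a subfamily $\mathcal E\subseteq\mathcal S$ which partitions $U$. Counting exact covers by $3$-element sets is $\SP$-complete under parsimonious reductions~\cite{HMRS}. That is, for $g\in\SP$, one can construct from $w$ in polynomial time an instance with $3\mid|U|$ having exactly $g(w)$ exact covers.

\begin{lem}\label{L:cover}
Let $f\in\GapP$. From $w$ one can construct in polynomial time a pair $(U,\mathcal S)$ with $\bigcup\mathcal S=U$, and a point $*\in U$ lying in exactly two members $S^+,S^-$ of $\mathcal S$, such that
\begin{enumerate}
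\item an exact cover has even cardinality if it contains $S^+$, and odd cardinality if it contains $S^-$;
\item $f(w)=\sum_{\mathcal E}(-1)^{|\mathcal E|}$, summed over all exact covers.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f=g_1-g_2$ with $g_1,g_2\in\SP$. Take instances $(U_i,\mathcal S_i)$ of exact cover by $3$-element sets, on disjoint ground sets, with $g_i(w)$ exact covers. Adjoining three new points, together with the set consisting of them, does not change the count. We may therefore assume that $|U_1|/3$ is odd and $|U_2|/3$ is even.

Put $U=U_1\cup U_2\cup\{*\}$ and $\mathcal S=\mathcal S_1\cup\mathcal S_2\cup\{S^+,S^-\}$, where $S^+=U_2\cup\{*\}$ and $S^-=U_1\cup\{*\}$. An exact cover consists either of $S^+$ and an exact cover of $U_1$, or of $S^-$ and an exact cover of $U_2$. Both claims follow.
\end{proof}

\section{Difference triples}\label{S:triples}

By Equation~\eqref{E:value}, a covering with prescribed values is a matching of positions to diagonals with prescribed differences. We first study such matchings when the available diagonals form an arbitrary set.

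\begin{defn}
A \emph{difference triple} of size $k$ consists of three $k$-element sets of integers $A=\{a_1<\cdots<a_k\}$, $B=\{b_1<\cdots<b_k\}$, and $C$, such that $\sum B-\sum A=\sum C$. A \emph{solution} is a permutation $\pi\in S_k$ with
$$\{b_{\pi(i)}-a_i: i\in[k]\}=C.$$
In this case we say that $a_i$ \emph{carries} $b_{\pi(i)}-a_i$. Let $D(A,B,C)$ be the sum of the signs of the solutions.

A \emph{marking} is a choice of distinct $a^+,a^-\in A$ and of $c^*\in C$ such that $a^+$ carries $c^*$ in every even solution and $a^-$ carries $c^*$ in every odd solution.
\end{defn}

Equivalently, $D(A,B,C)$ is the coefficient of $\prod_{c\in C}x_c$ in $\det(x_{b_j-a_i})$, where the $x_c$ are commuting indeterminates and $x_c=0$ for $c\notin C$. The goal of this section is the following proposition.

\begin{prop}\label{P:core}
Let $f\in\GapP$. From $w$ one can construct in polynomial time a marked difference triple with $D(A,B,C)=f(w)$, whose entries are bounded by a polynomial in $|w|$. Moreover, its size is divisible by $4$, the elements of $A$ are negative, the elements of $B$ are positive and even, and the elements of $C$ are positive.
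\end{prop}

\subsection{Point blocks and set blocks}

We begin in a free abelian group, where unwanted coincidences are easy to rule out. The elements of the three sets will be called \emph{rows}, \emph{columns}, and \emph{colors}.

\begin{proc}\label{Pr:blocks}
Let $(U,\mathcal S)$ be given by Lemma~\ref{L:cover}.
\begin{enumerate}
\item Make a second copy $\bar u$ of each $u\in U$. For $S\subseteq U$, put $\tilde S=\{u,\bar u:u\in S\}$. An \emph{incidence} is a pair $(S,v)$ with $S\in\mathcal S$ and $v\in\tilde S$.

\item Let $G$ be the free abelian group with basis vectors $\bc_u$ for $u\in U$, $\bp_v$ for $v\in\tilde U$, $\bq_S$ for $S\in\mathcal S$, and $\bs_{S,v},\bt_{S,v}$ for each incidence. Set $\bc_{\bar u}=-\bc_u$.

\item The colors are the vectors $\bc_v$ for $v\in\tilde U$, together with $\bs_{S,v}$, $\bt_{S,v}$, and $\bs_{S,v}+\bt_{S,v}$ for each incidence.

\item For each $v\in\tilde U$, form a \emph{point block}. Its first row and its first column are both $\bp_v$. For each incidence $(S,v)$, it has one further row $\bp_v-\bt_{S,v}$ and one further column $\bp_v+\bs_{S,v}$, listed in the same order.

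\item For each $S=\{u_1,\ldots,u_m\}\in\mathcal S$, form a \emph{set block} as follows. Put $(v_1,\ldots,v_{2m})=(u_1,\ldots,u_m,\bar u_1,\ldots,\bar u_m)$ and
$$\bz_i=\bq_S+\bc_{v_1}+\cdots+\bc_{v_{i-1}},\qquad \bs_i=\bs_{S,v_i},\qquad \bt_i=\bt_{S,v_i}.$$
The vectors $\bz_1,\ldots,\bz_{2m}$ are distinct and $\bz_{2m+1}=\bz_1$, so we read subscripts modulo $2m$. For $i=1,\ldots,2m$ in turn, list the two rows $\bz_i$, $\bz_i+\bt_i$ and the two columns $\bz_i+\bt_{i-1}$, $\bz_i+\bs_i+\bt_i$.
\end{enumerate}
\end{proc}

The rows are distinct, as are the columns and the colors. If there are $I$ incidences, then each of the three sets has $|\tilde U|+3I$ elements. The sum of the columns minus the sum of the rows is $2\sum(\bs_{S,v}+\bt_{S,v})$, which is also the sum of the colors.

List the rows and the columns block by block. Let $X$ be the matrix whose entry in row $a$ and column $b$ is $x_{b-a}$ if $b-a$ is a color, and $0$ otherwise.

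\begin{lem}\label{L:blocks}
The terms of $\det X$ which use every color exactly once are in bijection with the exact covers $\mathcal E$, and the term of $\mathcal E$ has sign $(-1)^{|\mathcal E|}$. There are distinct rows $a^+,a^-$ such that this term takes the color $\bc_*$ from row $a^{\pm}$ when $S^{\pm}\in\mathcal E$.
\end{lem}

\begin{proof}
The difference of a column and a row from different blocks involves some $\bp_v$ or $\bq_S$, so it is not a color. Thus $X$ is block diagonal.

Consider the point block of $v$, and omit $v$ from the subscripts. The corner entry is zero, since $0$ is not a color. The other entries of the first row are the $x_{\bs_S}$, and those of the first column are the $x_{\bt_S}$. The vector $\bs_{S'}+\bt_S$ is a color only when $S=S'$, so the rest of the block is diagonal. Its determinant is therefore
\begin{equation}\label{E:point}
-\sum_{S}x_{\bs_S}x_{\bt_S}\prod_{S'\ne S}x_{\bs_{S'}+\bt_{S'}},
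\end{equation}
where $S$ and $S'$ range over the sets incident with $v$.

Now consider a set block. Since the $\bz_i$ are distinct, row $\bz_i$ has just two nonzero entries. These are $x_{\bt_{i-1}}$ in column $\bz_i+\bt_{i-1}$ and $x_{\bs_i+\bt_i}$ in column $\bz_i+\bs_i+\bt_i$. No color has a negative $\bt_i$-coordinate, so row $\bz_i+\bt_i$ can have nonzero entries only in the two columns involving $\bt_i$. These are $x_{\bs_i}$ in column $\bz_i+\bs_i+\bt_i$ and $x_{\bc_{v_i}}$ in column $\bz_{i+1}+\bt_i$. The block has even order $4m$ and is supported on its diagonal and its cyclic superdiagonal. Its determinant is
\begin{equation}\label{E:set}
\prod_{i=1}^{2m}x_{\bs_i}x_{\bt_i}-\prod_{i=1}^{2m}x_{\bs_i+\bt_i}x_{\bc_{v_i}}.
\end{equation}

Given a term of $\det X$, let $\mathcal E$ consist of the sets whose blocks contribute the second product in~\eqref{E:set}. Every color $\bc_v$ appears once if and only if $\mathcal E$ is an exact cover. Suppose that it is, fix $v\in\tilde U$, and let $S\in\mathcal E$ be incident with $v$. The set blocks supply $\bs_{S,v}+\bt_{S,v}$, and they supply $\bs_{S',v}$ and $\bt_{S',v}$ for every other $S'$ incident with $v$. Exactly one summand of~\eqref{E:point} supplies the missing colors, namely the one indexed by $S$. The resulting sign is $(-1)^{|\mathcal E|+|\tilde U|}=(-1)^{|\mathcal E|}$.

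Finally, let $a^\pm$ be the row $\bz_i+\bt_i$ of the block of $S^\pm$ for which $v_i=*$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:core}}

\begin{proof}
Let $E\subset G$ consist of all nonzero vectors of the form $a-a'$, $b-b'$, $c-c'$, or $b-a-c$, where $a,a'$ are rows, $b,b'$ are columns, and $c,c'$ are colors. We construct a homomorphism $\varphi:G\to\Z$ which vanishes nowhere on $E$, by choosing its values on the basis vectors one at a time. A vector of $E$ forbids at most one value, at the last basis vector in its support. Hence every value can be chosen from $\{0,1,\ldots,|E|\}$.

Let $A,B,C$ be the images of the rows, columns, and colors. Their entries are polynomially bounded, because the vectors of Procedure~\ref{Pr:blocks} have coordinates in $\{0,1,-1\}$. The map $\varphi$ is injective on each of the three sets, and $\varphi(b)-\varphi(a)=\varphi(c)$ holds only if $b-a=c$. By Lemma~\ref{L:blocks}, $(A,B,C)$ is a difference triple whose solutions correspond to the exact covers. The solution of $\mathcal E$ has sign $\varepsilon(-1)^{|\mathcal E|}$, where $\varepsilon$ is the product of the signs of the permutations that sort $A$ and $B$. We can compute $\varepsilon$ in polynomial time.

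Next we correct the sign and the size. Suppose a triple has size $k$ and entries in $[-L,L]$, with $L\ge1$. Adjoin to $A,B,C$, respectively, the three entries of either
$$(10L,\,40L,\,30L)\qquad\text{or}\qquad(10L,\,-40L,\,-50L).$$
In both cases the new element of $C$ occurs only as the difference of the new elements of $B$ and $A$. So the new solutions correspond to the old ones. The first operation preserves their signs, and the second multiplies their signs by $(-1)^k$. If $\varepsilon=-1$, use the first operation if necessary to make $k$ odd, and then use the second. Then use the first until $4\mid k$. This takes at most five operations.

The solution of $\mathcal E$ now has sign $(-1)^{|\mathcal E|}$. By Lemmas~\ref{L:cover} and~\ref{L:blocks}, we have $D(A,B,C)=f(w)$, and the images of $a^+,a^-,\bc_*$ form a marking. Finally, with $L$ bounding the current entries, replace $(A,B,C)$ by $(2A-4L,\,2B+4L,\,2C+8L)$. This leaves the solutions unchanged and gives the remaining conditions.
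\end{proof}

\section{Theorem~\ref{T:main} proof and application to characters}\label{S:proof}

A covering of a straight shape uses a full interval of diagonals, whereas the set $B$ has gaps. We fill the gaps with a prefix of long rows.

\subsection{Forcing a prefix of tunnel hooks}

\begin{proc}\label{Pr:prefix}
Let $(A,B,C)$ be a difference triple of size $k$ in which $A$ consists of negative integers and $B,C$ consist of positive integers.
\begin{enumerate}
\item Put $n=\max B$ and $L=n+\max C-\min A$. Let $j_1<\cdots<j_{n-k}$ be the elements of $[n]\setminus B$.
\item Let $\lambda$ be the shape with positions $(j_1-L,\ldots,j_{n-k}-L,\ a_1,\ldots,a_k)$.
\item Let $\mu$ be the partition consisting of $n-k$ parts equal to $L$ and the elements of $C$.
\end{enumerate}
\end{proc}

Since $n-L<\min A$, the positions are negative and strictly increasing. So $\lambda$ is a partition, and $|\lambda|=(n-k)L+\sum B-\sum A=|\mu|$.

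\begin{lem}\label{L:prefix}
In Procedure~\ref{Pr:prefix}, we have $K^{-1}(\lambda,\mu)=(-1)^\eta D(A,B,C)$, where $\eta=\sum_{i=1}^k(n-b_i)-\binom k2$.
\end{lem}

\begin{proof}
Every hook has positive value. Let $\sigma$ be a covering whose values are the parts of $\mu$. For $r\le n-k$, Equation~\eqref{E:value} gives
$$\Delta_r=\sigma_r-j_r+L>L-n>\max C.$$
Hence $\Delta_r=L$ and $\sigma_r=j_r$. The unused diagonals are now the elements of $B$, so $\sigma_{n-k+i}=b_{\pi(i)}$ for some $\pi\in S_k$. The remaining values are $b_{\pi(i)}-a_i$, and they must be the elements of $C$. Thus $\pi$ is a solution. Conversely, every solution gives such a covering.

The inversions of $\sigma$ are those of $\pi$, together with the pairs $j_r>b_i$. For fixed $i$ there are $(n-b_i)-(k-i)$ such pairs, so $\sgn(\sigma)=(-1)^\eta\sgn(\pi)$.
\end{proof}

\begin{ex}
Let $A=\{-2,-1\}$, $B=\{1,3\}$, and $C=\{2,5\}$. The only solution is $\pi=(2,1)$, so $D=-1$. Here $L=10$, $\eta=1$, $\lambda=(9,4,4)$, and $\mu=(10,5,2)$. The first hook must end on diagonal $2$, and the only contributing covering is $(2,3,1)$. Hence $K^{-1}(\lambda,\mu)=1$.
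\end{ex}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Procedure~\ref{Pr:prefix} to the triple of Proposition~\ref{P:core}. The resulting partitions have polynomial size. Since $n$, the $b_i$, and $\binom k2$ are all even, Lemma~\ref{L:prefix} gives $K^{-1}(\lambda,\mu)=D(A,B,C)=f(w)$.
\end{proof}

\subsection{Characters}

The terms of $s_\lambda$ with the fewest power sum factors were studied by Stanley~\cite{Sta}. They are also governed by difference triples, and it is here that we need the elements of $C$ to be distinct.

\begin{proof}[Proof of Theorem~\ref{T:char}]
Take the triple of Proposition~\ref{P:core}. Let $\mu$ have the elements of $C$ as its parts. In Frobenius notation, let
$$\lambda=(-a_1-1,\ldots,-a_k-1\mid b_k,\ldots,b_1).$$
Then $|\lambda|=\sum B-\sum A=|\mu|$. Reversing $k$ columns is an even permutation, so the Giambelli formula~\cite[I.3, Example 9]{Mac} gives
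$$s_\lambda=\det\big(s_{(-a_i-1\mid b_j)}\big)_{i,j=1}^k.$$
As a polynomial in the power sums, the $(i,j)$ entry has no constant term. By the Murnaghan--Nakayama rule its linear term is $(-1)^{b_j}p_{b_j-a_i}/(b_j-a_i)$, and $b_j$ is even. Since $p_\mu$ has exactly $k$ factors, only these linear terms contribute to its coefficient, which is therefore $D(A,B,C)/\prod_{c\in C}c$. This coefficient also equals $\chi^\lambda(\mu)/z_\mu$. The parts of $\mu$ are distinct, so $z_\mu=\prod_{c\in C}c$ and $\chi^\lambda(\mu)=f(w)$.
\end{proof}

\subsection{Proof of Corollary~\ref{C:main}}

The argument for part (3) is a standard one from the study of closure properties of counting classes~\cite{OH,TTW}.

\begin{proof}
Part (1) follows from Theorems~\ref{T:main} and~\ref{T:char} and the definitions of the three classes. If $|F|$ or $F^2$ is in $\SP$, then the condition $F=0$ is in $\mathsf{coNP}$. Hence $\CP\subseteq\mathsf{coNP}$, which proves (2).

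Suppose $|F|\in\GapP$. Then $|f|\in\GapP$ for every $f\in\GapP$, so $g=|f|-|f-1|+1$ is in $\GapP$. This function equals $2$ where $f>0$ and $0$ elsewhere. Write $g=g_1-g_2$ with $g_1,g_2\in\SP$. The indicator function of $f>0$ is
$$\binom g2=\binom{g_1}2+\binom{g_2+1}2-g_1g_2.$$
Each of the three terms counts pairs of witnesses, so the indicator is in $\GapP$ and $\SPP=\PP$. If $|F|\in\SP$, then in addition every nonnegative function in $\GapP$ is in $\SP$. The indicator is then in $\SP$, so $\UP=\PP$.

Conversely, $|F|$ is the sum of the indicators of the conditions $F\ge i$ and $-F\ge i$, where $i$ runs over the positive integers up to an exponential bound. Both conditions are in $\PP$, with $i$ written in binary. The sum is therefore in $\SP$ if $\UP=\PP$, and in $\GapP$ if $\SPP=\PP$.
\end{proof}

\section{Inverse Kostka numbers indexed by square shapes}\label{S:square}

In a square, the positions and the diagonals both form intervals, so the whole instance has to be stored in $\mu$. As in~\cite{IPP}, we do this through a packing problem. The signs will come from the discriminant $\delta_k^2$, where
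$$\delta_k=\prod_{1\le i<j\le k}(x_j-x_i)=\sum_{\tau\in S_k}\sgn(\tau)\prod_{l=1}^k x_l^{\tau(l)-1}.$$

\subsection{Squares, rectangles, and the discriminant}

For $d\in\Z^k$, let $W(d)$ be the sum of $\sgn(\tau)$ over all pairs $(\rho,\tau)\in S_k\times S_k$ such that $d_{\rho(i)}=\tau(i)-i$ for every $i$.

\begin{lem}\label{L:disc}
$W(d)$ is the coefficient of $\prod_l x_l^{d_l+k-1}$ in $(-1)^{\binom k2}\delta_k^2$.
\end{lem}

\begin{proof}
Put $\tau'=\tau\rho^{-1}$ and $\tau''(l)=k+1-\rho^{-1}(l)$. This is a bijective change of variables on $S_k\times S_k$. The condition becomes $d_l+k-1=(\tau'(l)-1)+(\tau''(l)-1)$, and $\sgn(\tau)=(-1)^{\binom k2}\sgn(\tau')\sgn(\tau'')$.
\end{proof}

\begin{lem}\label{L:invert}
Let $\nu\vdash kN$ have at most $N$ parts, all less than $N+k$. Pad $\nu$ with zeros to length $N$, and let $\mu$ have the $N$ parts $N+k-\nu_i$. Then $\mu\vdash N^2$ and $K^{-1}((N^N),\mu)=K^{-1}((k^N),\nu)$.
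\end{lem}

\begin{proof}
The covering $\sigma$ of $(k^N)$ has values $k+\sigma_r-r$. The covering $\sigma^{-1}$ of $(N^N)$ has the same sign, and its values are $N+r-\sigma_r=N+k-(k+\sigma_r-r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:square}}

\begin{proof}
Take the marked triple of Proposition~\ref{P:core}, with size $k$ and entries in $[-L,L]$. We define two functions $z\mapsto\hat z$ and $z\mapsto\theta(z)$ on the disjoint union of $A$, $B$, and $C$. First, set
$$\hat a=4L-a,\qquad \hat b=12L+b,\qquad \hat c=-16L-c.$$
These $3k$ integers are distinct and sum to zero. The only multiset of three numbers from $\{1,3,-4\}$ with sum zero is $\{1,3,-4\}$. So three of the $\hat z$ sum to zero if and only if they are $\hat a,\hat b,\hat c$ with $b-a=c$.

Second, let $\theta(c^*)=1$, and let $\theta$ vanish on $B$ and on the rest of $C$. Define $\theta$ on $A$ by letting $\theta(a)+k-1$ take the value $0$ at $a^+$, the value $2$ at $a^-$, and the values $3$ and $6,8,\ldots,2k-2$ at the other $k-2$ elements. Then $|\theta|<k$, and the values of $\theta$ sum to zero.

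Put $M=10k$, $R=1000ML$, and $N=3R$. Let $\nu$ be the partition with the $3k$ parts
$$R+M\hat z+\theta(z).$$
These parts are distinct, they sum to $kN$, and each is within $R/50$ of $R$. Suppose some of them have a sum within $k$ of $N$. Then there are exactly three of them. Since $4k<M$, their values $\hat z$ sum to zero, so they come from elements $a,b,c$ with $b-a=c$.

We now use the dual Jacobi--Trudi formula and the expansion of $e_t$ over the compositions $\beta$ of $t$:
$$s_{(k^N)}=\sum_{\tau\in S_k}\sgn(\tau)\prod_{i=1}^k e_{N+\tau(i)-i},\qquad e_t=\sum_{\beta\models t}(-1)^{t-\ell(\beta)}h_\beta.$$
By the previous paragraph, a contribution to $h_\nu$ divides the parts of $\nu$ into $k$ groups of three, and these groups form a solution $\pi$. The group containing the part of $a_l$ has sum $N+d_l(\pi)$, where $d_l(\pi)=\theta(a_l)+\theta(c)$ and $c$ is the element carried by $a_l$. Each group can be ordered in $6$ ways. The signs from the $e_t$ multiply to $(-1)^{kN-3k}=1$. Summing over $\tau$ and over the assignments of groups to factors gives
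$$K^{-1}((k^N),\nu)=6^k\sum_{\pi\text{ a solution}}W(d(\pi)).$$

By the definition of a marking, the numbers $d_l(\pi)+k-1$ are, in some order,
$$1,2,3,\ 6,8,\ldots,2k-2\quad(\pi\text{ even}),\qquad 0,3,3,\ 6,8,\ldots,2k-2\quad(\pi\text{ odd}).$$
The polynomial $\delta_j^2$ is symmetric, and its coefficient of $x_j^{2j-2}$ is $\delta_{j-1}^2$. So Lemma~\ref{L:disc} reduces the computation of $W(d(\pi))$ to the expansion
$$\delta_3^2=m_{42}-2m_{411}-2m_{33}+2m_{321}-6m_{222}$$
in monomial symmetric polynomials. Since $\binom k2$ is even, $W(d(\pi))=2\sgn(\pi)$. Therefore $K^{-1}((k^N),\nu)=2\cdot6^kf(w)$, and Lemma~\ref{L:invert} completes the proof.
\end{proof}

\subsection{Monomials of the discriminant}

Let $[y^2]$ be the ideal of $\mathbb Q[y_0,y_1,\ldots]$ generated by $y_0^2$ and all of its derivatives, where $y_i'=y_{i+1}$. The problem of deciding which monomials lie in $[y^2]$ goes back to Levi~\cite{Levi} and Mead~\cite{Mead}.

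\begin{cor}
Let $\gamma\in\Z_{\ge0}^N$ be given in unary. Deciding whether $x_1^{\gamma_1}\cdots x_N^{\gamma_N}$ has coefficient zero in $\delta_N^2$ is $\CP$-complete. Deciding whether $y_{\gamma_1}\cdots y_{\gamma_N}\in[y^2]$ is $\CP$-hard.
\end{cor}

\begin{proof}
The coefficient is in $\GapP$, by the expansion of $\delta_N$. Take $\mu$ from the proof of Theorem~\ref{T:square}, and let $n_j$ be the multiplicity of $j$ in $\mu$. By Theorem~\ref{T:AM},
$$W(\mu_1-N,\ldots,\mu_N-N)=K^{-1}((N^N),\mu)\prod_j n_j!.$$
Lemma~\ref{L:disc} now proves the first claim, with $\gamma_i=\mu_i-1$. Note that $\sum\gamma_i=N(N-1)$.

For the second claim we use a standard duality; see~\cite{FS}. Put $Y(x)=\sum_i y_ix^i/i!$, so that $[y^2]$ is generated by the coefficients of $Y(x)^2$. Let $\psi$ be a linear functional supported on the monomials of degree $N$ whose subscripts sum to $N(N-1)$. The map $\psi\mapsto\psi(Y(x_1)\cdots Y(x_N))$ is a bijection from such functionals to the homogeneous symmetric polynomials of degree $N(N-1)$. The functional annihilates $[y^2]$ exactly when its polynomial vanishes at $x_1=x_2$. A symmetric polynomial with this property is divisible by $\delta_N$ with alternating quotient, so in this degree it is a scalar multiple of $\delta_N^2$. Hence $y_{\gamma_1}\cdots y_{\gamma_N}\in[y^2]$ if and only if $x_1^{\gamma_1}\cdots x_N^{\gamma_N}$ has coefficient zero in $\delta_N^2$.
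\end{proof}

\section{Homogeneous decompositions of immaculate functions}\label{S:nsym}

In $\NSym$ the values of a covering are read in order, and the full sequence of values determines the covering. Two coverings can contribute to the same $H_\beta$ only by placing their hooks of value zero in different rows. This limited freedom is enough to realize every signed count.

\begin{thm}\label{T:nsym}
For every $f\in\GapP$ there is a polynomial time algorithm which, given $w$, writes down in unary compositions $\alpha,\beta$ with positive parts such that the coefficient of $H_\beta$ in $\I_\alpha$ is $f(w)$. Consequently, Corollary~\ref{C:main} holds for these coefficients as well.
\end{thm}

\begin{proc}\label{Pr:nsym}
Let $(U,\mathcal S)$ be given by Lemma~\ref{L:cover}. We form groups of \emph{short rows}. Each short row has a \emph{base} and a \emph{twin}, and each group has a \emph{target}.
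\begin{enumerate}
\item For each $u\in U$, lying in $d\ge1$ members $S$ of $\mathcal S$, form a group of $d$ rows $r_{u,S}$ with target $(1)$, and a group of $d$ rows $r'_{u,S}$ with target $(1^{d-1})$. All of these rows have base $0$.

\item For each $S\in\mathcal S$, put $m=|S|+1$. Form a group of $2m$ rows with bases $0,1,\ldots,m-1,m-1,\ldots,1,0$ and target $(1,2,\ldots,m,\ldots,2,1)$. Its first and last rows are twins of each other. The other rows of its first half are the twins of the $r_{u,S}$, and the other rows of its second half are the twins of the $r'_{u,S}$, for $u\in S$.

\item Let $T$ be the number of pairs of twins, $M=|U|+1$, and $n=(3M+4)T$. The $i$th pair \emph{owns} the diagonals $3Mi$ and $3Mi+1$. A row of this pair with base $v$ receives position $3Mi-v$.

\item Add $n-2T$ \emph{long rows}, each with position $-n$. List the groups in any order, with one long row between consecutive groups and all other long rows at the beginning. Let $\alpha$ be the resulting shape.

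\item Assign the unowned diagonals in $[n]$ bijectively to the long rows. Form $\beta$ by going through the list, writing $n+j$ for a long row assigned $j$ and writing the target for each group.
\end{enumerate}
\end{proc}

There are at most $2T$ groups, so the list begins with more than $3MT$ long rows. Thus $\pos(r)<r$ for every row, and all parts of $\alpha$ are positive.

\begin{proof}[Proof of Theorem~\ref{T:nsym}]
Consider a covering of $\alpha$ whose nonzero values, in order, form $\beta$. Long rows always have values greater than $n$, and short rows always have values less than $n$. Every entry of a target is at most $M<n$. Hence each long row uses its assigned diagonal, and the nonzero values of each group form its target.

In particular, every short row has a value in $[0,M]$. A row of the $i$th pair therefore uses a diagonal within $M$ of $3Mi$, and the only such diagonals still available are the two that the pair owns. Give the row the \emph{bit} $0$ or $1$ according as it uses $3Mi$ or $3Mi+1$. Its value is its base plus its bit, and twins have opposite bits. Conversely, every assignment of bits in which twins are opposite and all targets are met gives a contributing covering.

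The group of $S$ has $2m$ rows and a target of length $2m-1$. So exactly one of its values is zero, and this can occur only in its first or last row. If it occurs in the first row, the target forces the bits $0^m1^m$, and we call $S$ \emph{chosen}. If it occurs in the last row, the target forces the bits $1^m0^m$. Both patterns meet the target. It follows that $r_{u,S}$ has bit $1$ exactly when $S$ is chosen, and $r'_{u,S}$ has bit $1$ exactly when $S$ is not chosen. Each of the two targets of $u$ now says that exactly one chosen set contains $u$. Thus the contributing coverings correspond to the exact covers $\mathcal E$.

Changing whether $S$ is chosen interchanges the diagonals within $2|S|+1$ pairs of twins, which reverses the sign of the permutation. So the covering of $\mathcal E$ has sign $\varepsilon(-1)^{|\mathcal E|}$, where $\varepsilon$ is the sign of the permutation obtained by choosing no set. If $\varepsilon=-1$, interchange the diagonals assigned to the first two long rows. The coefficient is then $f(w)$, by Theorem~\ref{T:AM} and Lemma~\ref{L:cover}. These coefficients lie in $\GapP$ by Theorem~\ref{T:AM}, so the proof of Corollary~\ref{C:main} applies unchanged.
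\end{proof}

Theorems~\ref{T:main}, \ref{T:char}, and~\ref{T:nsym} realize $f(w)$ exactly, while Theorem~\ref{T:square} introduces the factor $2\cdot6^k$. We do not know whether this factor can be removed, or even whether the parity of $K^{-1}((N^N),\mu)$ is hard to compute.

\end{document}
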